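\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}

\begin{document}

\title[A holonomy obstruction to Riemannian smoothings]
      {A holonomy obstruction to Riemannian smoothings of locally CAT(0) 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Davis, Januszkiewicz and Lafont: there is a smooth closed
locally CAT(0) 4-manifold $M$, covered by $\mR^4$, such that neither $M$ nor its product with any
closed locally CAT(0)-manifold has the fundamental group of a closed Riemannian manifold of
nonpositive curvature. The obstruction is that an orthogonal map of $\mR^3$ cannot have both a
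vector of period $3$ and a vector of period $5$. We apply this to the holonomy of a single closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold can be nonpositively curved in two senses. It can carry a Riemannian metric of
nonpositive sectional curvature, or it can merely carry a locally CAT(0) length metric, in which
case we call it a {\it locally CAT(0)-manifold}. The two conditions select the same manifolds in
dimensions at most three. They were separated in dimensions $\geq 5$ by Davis and Januszkiewicz
\cite{DJ}, and in dimension four by Davis, Januszkiewicz and Lafont \cite{DJL}. The purpose of this
paper is to give an elementary proof of the latter result.

\vskip 10pt

\noindent {\bf Main Theorem} (\cite{DJL}){\bf :} One can find a closed 4-manifold $M$ such that:
\begin{enumerate}
\item $M$ carries a locally CAT(0)-metric,
\item $M$ has a smooth structure for which $\tilde M$ is diffeomorphic to $\mR^4$,
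\item no closed Riemannian manifold of nonpositive sectional curvature has fundamental group
isomorphic to $\pi_1(M)$,
\item for every locally CAT(0)-manifold $K$, the product $M\times K$ is a locally CAT(0)-manifold
that carries no Riemannian metric of nonpositive sectional curvature.
\end{enumerate}

\vskip 10pt

The Riemannian manifolds in (3) are closed in \cite{DJL} as well, as the abstract of the published
version makes explicit.

Here is the idea. In the fundamental group of a closed nonpositively curved Riemannian manifold,
an element $g\neq 1$ is represented by a closed geodesic, and this geodesic has a linear holonomy.
If some element commutes with $g^p$ but not with $g$, where $p$ is prime, then the holonomy has a
vector of period $p$. In dimension four the normal space to the geodesic is $\mR^3$, so this cannot
happen for both $p=3$ and $p=5$. A {\it homeomorphism} of $S^2$, on the other hand, can have orbits
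of both sizes. From such a homeomorphism we obtain a locally CAT(0) 2-complex $J$ which lies in a
4-manifold and whose fundamental group shows the forbidden behavior. In Section 3 we explain how to
turn such a complex into a retract of a locally CAT(0) 4-manifold. In Section 4 we define $J$ and
count eigenvalues, which proves (3) and (4) together.

The result of Section 3 is a form of Hu's retraction theorem \cite{Hu1, Hu2}, and the method is a
variant of Davis's reflection construction \cite{Da}. It is not new, but we prove it in full.
Comparing the axes of an isometry with those of its powers is also a classical device, see
\cite{BGS}. What we have not found in the literature is the complex $J$, and the use of holonomy to
obstruct smoothings.

\section{Known obstructions.}

A {\it Riemannian smoothing} of a locally CAT(0)-manifold is a homeomorphism with a Riemannian
manifold of nonpositive sectional curvature. We recall the earlier ways of ruling one out, for
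comparison only. Nothing in this section is used later.

\subsection{Example: high dimensions.} In dimensions $\geq 5$, a locally CAT(0)-manifold may have
no PL structure, or its universal cover may fail to be simply connected at infinity \cite{DJ}.
Obstructions of this kind cannot apply to a manifold with property (2).

\subsection{Example: a knotted flat.} The proof in \cite{DJL} constructs a flag triangulation of
$S^3$ whose only square is knotted. The associated Davis complex contains a flat, which is shown to
be knotted at infinity by means of cell-like maps. A criterion of Caprace for relative hyperbolicity
and the theory of isolated flats of Hruska and Kleiner \cite{HK} transfer the knot to the boundary
of any Riemannian model, where it cannot exist. Property (4) is then derived from (3) by the
splitting theorems for products.

\subsection{Example: linked flats.} Sathaye \cite{Sa} works in the same framework, but with flats
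that are individually unknotted. Their boundaries form a link which is not isotopic to a link of
great circles.

\subsection{Example: branched covers.} Stadler \cite{Sta}, solving an exercise of Gromov from
\cite{BGS}, shows that a nontrivial finite cover of $\Sigma\times\Sigma$ branched along the diagonal
has no Riemannian smoothing, for $\Sigma$ a closed hyperbolic surface. He finds a configuration of
flats and product regions that forces geodesics to branch, and transfers it using product rigidity
and the quasi-isometry invariance of flats.

\vskip 5pt

Each of these 4-dimensional arguments has to carry a configuration of flats from one CAT(0)-space
to another. In our proof only commutation relations are carried over. We need no special
triangulation, no boundary at infinity, no quasi-isometry and no splitting theorem for products.

\section{Manifolds retracting onto a given complex.}

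Recall that a subcomplex $J$ of a simplicial complex $W$ is {\it full} if every simplex of $W$
meets $J$ in a single face, possibly empty. This section is devoted to the following version of Hu's theorem.

\begin{Thm}
Let $W$ be a closed $n$-manifold with a PL triangulation, and let $J\subset W$ be a connected full
subcomplex. Suppose that $J$ has a piecewise Euclidean, locally CAT(0)-metric in which its simplices
are Euclidean and locally convex. Then $J$ is a retract of a closed connected PL $n$-manifold $M$
with a piecewise Euclidean, locally CAT(0)-metric.
\end{Thm}

We use two basic facts. First, the nearest point projection from a CAT(0)-space onto a complete
convex subset is $1$-Lipschitz \cite[II.2.4]{BH}. Second, two CAT(0)-spaces glued by an isometry
between complete convex subsets form a CAT(0)-space. This is Reshetnyak's gluing theorem
\cite[II.11.1]{BH}.

\vskip 10pt

\noindent{\bf Step 1: Defining the space.}

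\vskip 5pt

List the closed simplices of $W$ that are not contained in $J$ as $\tau_1,\ldots,\tau_r$, in order
of nondecreasing dimension. For $0\leq m\leq r$ and $t\in[-1,1]^m$, put
$\ch(t)=\{\tau_i : |t_i|<1\}$. Let $M_m$ be the set of pairs $(x,t)\in J\times[-1,1]^m$ such that
\begin{itemize}
\item $\ch(t)$ is totally ordered by inclusion, and
\item $x$ lies in every member of $\ch(t)$.
\end{itemize}
This is a subcomplex of $J\times[-1,1]^m$, and each of its cells is the product of a simplex and a
cube. We give each component the length metric induced from the product, which is the piecewise
Euclidean metric defined by these cells.

Let $M$ be the component of $M_r$ that contains $J\times\{(1,\ldots,1)\}$. The projection
$(x,t)\mapsto x$ retracts $M$ onto this copy of $J$.

\vskip 10pt

\noindent{\bf Step 2: Checking that $M$ is a manifold.}

\vskip 5pt

Let $(v,\varepsilon)$ be a vertex of $M_r$. The cells containing it correspond to the chains
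$$v\in\sigma\subset\tau_{i_1}\subset\cdots\subset\tau_{i_s}\qquad (s\geq 0),$$
where $\sigma$ is a simplex of $J$. Such a cell contributes one simplex to the link of
$(v,\varepsilon)$. The vertices of that simplex correspond to the vertices of $\sigma$ other than
$v$, together with the indices $i_1,\ldots,i_s$.

Now take the simplices of $\lk(v,W)$ that are not in $\lk(v,J)$, and star them at their barycenters
in order of decreasing dimension. The simplices of the resulting subdivision of $\lk(v,W)$ have
exactly the description just given, with the index $i$ standing for the barycenter of the face of
$\tau_i$ opposite to $v$. So the link of $(v,\varepsilon)$ is isomorphic to a subdivision of the PL
sphere $\lk(v,W)$. As this holds at every vertex, $M$ is a closed PL $n$-manifold.

\vskip 10pt

\noindent{\bf Step 3: Checking the curvature.}

\vskip 5pt

We show by induction on $m$ that $M_m$ is locally CAT(0), starting from $M_0=J$. For $i<m$, the
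simplex $\tau_i$ is comparable to $\tau_m$ only if it is a face of $\tau_m$. Therefore
\begin{equation}\label{eq:glue}
M_m=\big(M_{m-1}\times\{-1,1\}\big)\cup\big(C\times[-1,1]\big),
\end{equation}
where $C$ is the subcomplex of $M_{m-1}$ consisting of those $(x,t)$ for which $x\in\tau_m$ and all
members of $\ch(t)$ are faces of $\tau_m$.

\begin{lemma}
If $M_{m-1}$ is locally CAT(0), then $C$ is locally convex in $M_{m-1}$.
\end{lemma}

\begin{proof}
Fix $z=(x^0,t^0)\in C$. Since $J$ is full, $\tau_m\cap J$ is a simplex of $J$. So there is a closed
CAT(0) ball $B\subset J$ about $x^0$ in which $B\cap\tau_m$ is convex. Let $p:B\to B\cap\tau_m$ be
the nearest point projection. For $(x,t)\in M_{m-1}$ with $x\in B$, define
$$\rho(x,t)=(p(x),t'),\qquad
t'_i=\begin{cases} t_i & \text{if } \tau_i\subset\tau_m,\\ t^0_i & \text{otherwise.}\end{cases}$$
In the second case $t_i^0=\pm1$, because $z\in C$. Hence $\ch(t')$ consists of those members of
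$\ch(t)$ that are faces of $\tau_m$. If there is such a member, then $x\in\tau_m$, and so $p(x)=x$
lies in every member of $\ch(t')$. It follows that $\rho$ takes values in $C$.

The map $\rho$ does not increase the lengths of paths, and it fixes all points of $C$ near $z$.
Take two such points and the geodesic joining them in $M_{m-1}$. Its image under $\rho$ is a path
in $C$ with the same endpoints and no greater length. Shortest paths near $z$ are unique, so the
geodesic itself lies in $C$.
\end{proof}

By the lemma, $C\times[-1,1]$ is locally CAT(0), and the two pieces in \eqref{eq:glue} are glued
along $C\times\{-1,1\}$, which is closed and locally convex in each of them. Reshetnyak's theorem,
applied to small balls, shows that $M_m$ is locally CAT(0). This finishes the induction, and
Theorem 1 is proved.

\section{Building the example.}

We now choose the pair $(W,J)$ and prove the Main Theorem. Pick eight distinct points
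$x_1,\ldots,x_8\in S^2$. The PL homeomorphisms of $S^2$ act transitively on ordered $8$-tuples of
distinct points, so there is one, $\psi$, that permutes the $x_i$ by
$$(1\,2\,3)(4\,5\,6\,7\,8).$$
Let $\Phi:S^3\to S^3$ be the suspension of $\psi$. It preserves the suspension $\Theta$ of
$\{x_1,\ldots,x_8\}$. This is a graph with two vertices, the poles, and eight edges
$e_1,\ldots,e_8$, which we orient from north to south and give length one. The map $\Phi$ fixes the
poles and permutes the edges isometrically, by the permutation above.

Let $W$ be the mapping torus of $\Phi$, a closed PL 4-manifold, and let $J\subset W$ be the mapping
torus of $\Phi|_\Theta$. Then $J$ is made of eight Euclidean squares. It is locally isometric to the
product of a tree and a line, so it is locally CAT(0). Triangulate $W$ so that $J$ is a subcomplex,
each of whose simplices lies linearly in one of the squares. These simplices are then locally convex
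in $J$. After a barycentric subdivision, $J$ is also full. Let $M$ be the manifold which Theorem 1
produces from this pair.

\vskip 10pt

\noindent {\bf Fact 1:} The manifold $M$ has properties (1) and (2).

\vskip 10pt

Property (1) is part of Theorem 1. Property (2) follows, as it does in \cite{DJL}, from two classical
results. By Stone \cite[Theorem 1]{St}, a PL $n$-manifold without boundary that has a complete
piecewise Euclidean CAT(0)-metric is PL homeomorphic to $\mR^n$. This applies to $\tilde M$.
Moreover, every PL 4-manifold has a compatible smooth structure, which is unique up to
diffeomorphism \cite{Ce, HM}. So $M$ is smoothable, and $\tilde M$ is diffeomorphic to $\mR^4$.

\vskip 10pt

\noindent {\bf Fact 2:} The group $\pi_1(M)$ contains elements $g,a,b$, with $g$ of infinite
order, such that
\begin{equation}\label{eq:rel}
ag^3=g^3a,\qquad ag\neq ga,\qquad bg^5=g^5b,\qquad bg\neq gb.
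\end{equation}

\vskip 5pt

Since $J$ is a retract of $M$, its fundamental group injects into $\pi_1(M)$, and it suffices to
find the elements there. With the north pole as base point, we have
$\pi_1(J)=\pi_1(\Theta)\rtimes\langle g\rangle$, where $g$ has infinite order and acts by $\Phi_*$.
Put $a=e_1e_2^{-1}$ and $b=e_4e_5^{-1}$. Then $\Phi_*^3(a)=a$ and $\Phi_*^5(b)=b$. On the other
hand $\Phi_*(a)=e_2e_3^{-1}\neq a$ and $\Phi_*(b)=e_5e_6^{-1}\neq b$, because distinct reduced edge
loops in a graph are not homotopic. This gives \eqref{eq:rel}.

\vskip 10pt

The relations \eqref{eq:rel} are all that we need to know about $\pi_1(M)$. In the Riemannian
setting they cost four dimensions, in the following sense.

\vskip 10pt

\noindent {\bf Assertion:} Let $N$ be a closed Riemannian $n$-manifold of nonpositive sectional
curvature, and suppose that $g,a,b\in\pi_1(N)$ satisfy \eqref{eq:rel}. Then the centralizer of $g$
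acts freely and properly discontinuously on a contractible manifold, possibly with boundary, of
dimension at most $n-4$.

\vskip 10pt

Let us first see how this finishes the proof of the Main Theorem. Let $K$ be a point or a locally
CAT(0)-manifold, which we may take to be connected, and put $k=\dim K$. The product metric on
$M\times K$ is locally CAT(0). Suppose that
$$\pi_1(N)\cong\pi_1(M)\times\pi_1(K)$$
for a closed Riemannian $n$-manifold $N$ of nonpositive sectional curvature. The closed manifolds
$N$ and $M\times K$ are aspherical, hence homotopy equivalent, and so $n=k+4$.

The subgroup $H=\langle g\rangle\times\pi_1(K)$ centralizes $g$. By {\bf Fact 2} and the
{\bf Assertion}, it is the fundamental group of an aspherical manifold, possibly with boundary, of
dimension at most $k$. Thus $H_{k+1}(H;\mZ/2)=0$. But $H$ is also the fundamental group of the closed
aspherical $(k+1)$-manifold $S^1\times K$, so $H_{k+1}(H;\mZ/2)\neq0$. This contradiction proves (4)
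and, when $K$ is a point, (3).

\vskip 10pt

It remains to prove the {\bf Assertion}. Since $N$ is closed and $g\neq 1$, the deck transformation
$g$ has an {\it axis} in $\tilde N$. This is a unit speed geodesic $c$ with $g\,c(t)=c(t+\ell)$,
where $\ell>0$ is the minimal displacement of $g$. The union $\Min(g)$ of all the axes of $g$ is
closed and convex, and the centralizer of $g$ preserves it \cite[II.6.2, II.6.8, II.6.10]{BH}.

Fix one axis $c$, and let $V$ be the $n$-dimensional vector space of parallel vector fields along
$c$. The {\it holonomy} of $g$ is the linear map
$$R:V\to V,\qquad (Rv)(t)=dg\big(v(t-\ell)\big).$$
We write $\Fix(R)$ for its space of fixed vectors.

\vskip 10pt

\noindent {\bf Fact 3:} Let $c'$ be a unit speed geodesic with $g^mc'(t)=c'(t+m\ell)$ for some
$m\geq1$ and all $t$. Then $c'(t)=\exp_{c(t)}v(t)$ for some $v\in V$ with $R^mv=v$. If $Rv=v$, then
$g\,c'(t)=c'(t+\ell)$ for all $t$.

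\vskip 10pt

Indeed, the exponential maps of $\tilde N$ are diffeomorphisms, so the equation
$c'(t)=\exp_{c(t)}v(t)$ defines a vector field $v$ along $c$. The function $d(c(t),c'(t))$ is
periodic, hence bounded. The Flat Strip Theorem \cite[Proposition 5.1]{EO} says that two such
geodesics either have the same image or bound a totally geodesic flat strip. In Euclidean coordinates
on that line or strip the field $v$ is constant, and so it is parallel. For every $j\geq 1$, applying
the isometry $g^j$ gives
$$g^jc'(t-j\ell)=\exp_{c(t)}\big((R^jv)(t)\big).$$
Hence $g^jc'(t-j\ell)=c'(t)$ for all $t$ if and only if $R^jv=v$. The cases $j=m$ and $j=1$ give
{\bf Fact 3}.

\vskip 10pt

\noindent {\bf Fact 4:} We have $\dim\Fix(R)\leq n-4$.

\vskip 10pt

Since $a$ commutes with $g^3$, we can apply {\bf Fact 3} to $c'=a\circ c$ with $m=3$. We obtain
$v\in V$ with $R^3v=v$. If $Rv=v$ held, we would have
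$$ga\,c(0)=a\,c(\ell)=ag\,c(0),$$
and then $ga=ag$, because deck transformations act freely. So $Rv-v$ is a nonzero vector, and it is
annihilated by $1+R+R^2$. Consequently $R$ has a primitive cube root of unity $\omega$ as a complex
eigenvalue. The same argument with $b$ and $m=5$ gives an eigenvalue $\zeta$ which is a primitive
fifth root of unity. As $R$ is real, it has the four distinct eigenvalues
$\omega,\bar\omega,\zeta,\bar\zeta$, none of which is $1$. This proves {\bf Fact 4}.

\vskip 10pt

Finally, every point of $\Min(g)$ is $c'(0)$ for some axis $c'$ of $g$. By {\bf Fact 3} with $m=1$,
$$\Min(g)\subset\exp_{c(0)}\{v(0):v\in\Fix(R)\},$$
and by {\bf Fact 4} the right hand side is a submanifold of dimension at most $n-4$. A closed
connected convex subset of a Riemannian manifold is a topological manifold, possibly with boundary
\cite[Theorem 1.6]{CG}. So $\Min(g)$ is such a manifold, of dimension at most $n-4$. It is
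contractible because it is convex, and the centralizer of $g$ acts on it by deck transformations.
This proves the {\bf Assertion}, and with it the Main Theorem.

\section{Closing remarks.}

The construction needs four dimensions only for the choice of $\psi$. One dimension lower, $\psi$
would be a homeomorphism of the circle. It would preserve or reverse the cyclic order of the marked
points, and so it could not have orbits of sizes $3$ and $5$.

The obstruction lives in the subgroup $\pi_1(J)$, and it can be made as strong as we like in this
respect. Use a permutation whose cycle lengths are $s$ distinct odd primes. The proof of {\bf Fact 4}
then finds $2s$ eigenvalues different from $1$, while the velocity field of $c$ is fixed by $R$. So
for every $s$ there is a locally CAT(0) 4-manifold whose fundamental group does not even embed in
that of a closed nonpositively curved Riemannian manifold of dimension at most $2s$.

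Our manifold is not the one constructed in \cite{DJL}, and we say nothing about the isolated,
knotted flats which serve as the tools there. In particular, $g^{15}$ is central in $\pi_1(J)$, so
the relations \eqref{eq:rel} disappear in a finite cover of $J$. This suggests the following.

\vskip 10pt

\noindent {\bf Question:} Is there a locally CAT(0) 4-manifold whose fundamental group contains
elements satisfying \eqref{eq:rel}, and which has a finite cover admitting a Riemannian smoothing?

\end{document}
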